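\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\vq}{\mathfrak{q}}
\newcommand{\vl}{\mathfrak{l}}
\newcommand{\va}{\mathfrak{a}}
\newcommand{\vb}{\mathfrak{b}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cond}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\title{A Short Proof of the Burgess Bound for Hecke Characters}
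\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hybrid bound $L(1/2,\chi)\ll_{\F,\epsilon}\Cond(\chi)^{3/16+\epsilon}$ for all unitary Hecke characters $\chi$ of a number field $\F$. This is Wu's Burgess-like bound with $\theta=0$, first reached by Yang through a relative trace formula. No automorphic form on $\GL_2$ is used here. We periodize $\chi$ to a function on a compact torus, sample this function at well-spaced torsion points, and bound its $\mathrm{L}^4$-norm by Weil's theorem and stationary phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of Main Result}

Let $\chi$ be a unitary Hecke character of a number field $\F$, and let $\Cond(\chi)$ be its analytic conductor. The functional equation leads to the \emph{convex bound} $L(1/2,\chi)\ll_{\F,\epsilon}\Cond(\chi)^{1/4+\epsilon}$. The \emph{hybrid subconvexity problem} asks for a smaller exponent, with the finite conductor and all archimedean parameters free to vary.

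Over $\Q$, Burgess \cite{Bu62,Bu63} obtained the exponent $3/16$ in the level aspect, and Heath-Brown \cite{HB80} made it hybrid. Kerr \cite{Ke13} gave a variant of Heath-Brown's proof. Petrow and Young \cite{PY23} later reached the Weyl exponent $1/6$; see \cite{BFW21} for cube-free conductors over totally real fields.

Over a general field, S\"ohne \cite{So97} proved a bound which is subconvex when the archimedean conductor is large or the finite conductor factors suitably. Michel and Venkatesh \cite{MV10} treated all characters, with an unspecified saving. Wu \cite[Theorem 1.1]{Wu19} proved
\begin{equation}\label{WuBd}
L(1/2,\chi)\ll_{\F,\epsilon}\Cond(\chi)^{\frac14-\frac{1-2\theta}{16}+\epsilon},
\end{equation}
where $\theta\ge0$ is an admissible exponent towards the Ramanujan--Petersson conjecture, and Yang \cite[Theorem A]{Ya23} removed the dependence on $\theta$.\footnote{Recent preprints, such as \cite{Li26}, propose proofs of the Riemann hypothesis for Hecke characters of finite order. This would give the Lindel\"of bound for these characters and their twists by powers of the norm, which do not exhaust the Hecke characters unless $\F=\Q$. We make no use of these works.} The purpose of this paper is a direct proof of Yang's form of the bound.

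\begin{theorem}\label{Main}
For every number field $\F$, every unitary Hecke character $\chi$ of $\F$ and every $\epsilon>0$,
$$ L(1/2,\chi)\ll_{\F,\epsilon}\Cond(\chi)^{\frac{3}{16}+\epsilon}. $$
In particular, \eqref{WuBd} holds for every $\theta\ge 0$.
\end{theorem}

\subsection{Discussion on Method}

Both \cite{Wu19} and \cite{Ya23} view $L(s,\chi)^2$ as the twisted $L$-function of an Eisenstein series on $\GL_2$. The first proof rests on regularized spectral expansions and triple products. The second rests on an amplified and regularized relative trace formula, microlocal test vectors and bounds for sums of trace functions. We stay on $\GL_1$. Apart from basic algebraic number theory, we quote only Weil's bound for character sums, the prime ideal theorem and Hecke's functional equation.

As pointed out in \cite[\S1.2]{Wu19}, the obstacle to Burgess' method is that a sum over ideals has no evident periodicity. We recover a period as follows. Let $\vl$ be a prime ideal, and let $\vo$ be the ring of integers. The ideals in the class of $\vl$ are the $\xi\vl$ with $\xi\in\vl^{-1}$, and \emph{all the lattices $\vl^{-1}$ contain the same lattice $\vo$}. Summing over $\vo$ first, we express a character sum through
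$$ \sum_{\xi\in\vl^{-1}/\vo}\Theta(\xi), $$
where $\Theta$ is a function on a compact torus which does not depend on $\vl$. We then average over $\vl$. The torsion points $\xi$ are well spaced, so H\"older's inequality leaves only $\|\Theta\|_4$ to be estimated. The fourth power of this norm unfolds into products of local integrals. One substitution treats these at all places, because it gives the phase a second derivative of constant size.

The ideas have classical sources. The combination of auxiliary primes, a fourth moment and Weil's bound is due to Burgess, as is the use of stationary phase for the resulting sums to prime power moduli \cite{Bu62,Bu63}. Hinz \cite{Hi83} adapted that method to characters modulo a prime ideal. The closest arguments to ours are those of Heath-Brown \cite{HB80} and Kerr \cite{Ke13} over $\Q$. From the former come the moment over a residue class and a real variable together, and the use of the Sobolev--Gallagher inequality \cite{Ga67}. The latter estimates the real integral by sublevel sets. Integrating over the units is a device of Hecke, and absorbing the auxiliary prime into the Mellin integral parallels the amplification in \cite{MV10,Wu19}. Our contribution is an arrangement of these ideas which works for every field, conductor and infinity type.

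\subsection{Notations and Conventions}

\noindent(1) We write $n=[\F:\Q]$ and $\F_\infty=\prod_{v\mid\infty}\F_v$, in which $\R$ is embedded diagonally. The subgroup of elements of norm $\pm1$ is $\F_\infty^{(1)}$. The normalized absolute value of $\F_v$ is $|\cdot|_v$; at a complex place it is the square of the usual modulus $|\cdot|$. We give $\F_v$ the Lebesgue measure if $v\mid\infty$, and the Haar measure with $\Vol(\vo_\vp)=1$ if $v=\vp$ is finite.

\noindent(2) Let $\vq$ be the conductor of $\chi$. We regard $\chi$ as a function on ideals, equal to $0$ on those not prime to $\vq$. Put
$$ R=(\vo/\vq)\times\F_\infty, $$
with the product of the uniform probability measure and the Lebesgue measure. The elements of $\F$ integral at all $\vp\mid\vq$ embed diagonally in this ring, and $\vo$ is discrete and cocompact in it. There is a unitary character $\omega=\prod_{v\mid\vq\infty}\omega_v$ of $R^\times$ with $\chi(\xi\vo)=\omega(\xi)$ for all $\xi\in\F^\times$ prime to $\vq$. We extend it by zero to $R$. Thus $\omega$ is trivial on $\vo^\times$, and for a prime $\vl\nmid\vq$,
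\begin{equation}\label{ChiOmega}
\chi(\xi\vl)=\chi(\vl)\,\omega(\xi),\qquad 0\ne\xi\in\vl^{-1}.
\end{equation}

\noindent(3) If $\vp^c\,\|\,\vq$ with $c\ge1$, then $\omega_\vp$ is a character of $\vo_\vp^\times$ of conductor $\vp^c$, and we put $C_\vp=\Nr(\vp)^c$. If $v\mid\infty$, there is $\tau_v\in\F_v$ with $\omega_v(e^z)=e^{i\Re(\tau_vz)}$ for $z\in\F_v$. We put $T_v=2+|\tau_v|$ and $C_v=T_v^{[\F_v:\R]}$. Finally,
$$ Q=\prod_{v\mid\vq\infty}C_v\asymp\Cond(\chi),\qquad B=Q^{1/(4n)}. $$

\noindent(4) A \emph{weight} is a function $w=\otimes_{v\mid\infty}w_v$ on $\F_\infty$ with $w_v\in\mathrm{C}_c^\infty(\F_v^\times)$. A family of weights is \emph{bounded} if the $w_v$ are supported in fixed compact subsets of $\F_v^\times$, and their derivatives of each order $j\ge0$ are uniformly bounded.

\noindent(5) Implied constants may depend on $\F$, on $\epsilon$ and on a bounded family containing the weights involved, but never on $\chi$. The small number $\epsilon>0$ may change from line to line. We use freely that $\prod_{\vp\mid\vq}K\ll_KQ^\epsilon$ for any constant $K>0$.

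\section{Miscellaneous Preliminaries}

\subsection{Three Classical Results}\label{Classical}

\noindent(A) \emph{Weil's bound} \cite[Theorem 5.41]{LN97}. Let $\psi$ be a multiplicative character of order $k>1$ of $\mathbb{F}_q$. Let $P\in\mathbb{F}_q[x]$ be monic and not a $k$-th power, with $r$ distinct roots in $\overline{\mathbb{F}}_q$. Then $|\sum_{x\in\mathbb{F}_q}\psi(P(x))|\le(r-1)q^{1/2}$.

\noindent(B) \emph{The prime ideal theorem} \cite{La18}. Each ideal class contains $\sim x/(h_\F\log x)$ prime ideals of norm at most $x$ as $x\to\infty$, where $h_\F$ is the class number.

\noindent(C) \emph{Hecke's theory} \cite[\S5.2 \& \S5.10]{IK04}. The function $L(s,\chi)$ is entire unless $\chi(\va)=\Nr(\va)^{i\mu}$ for some $\mu\in\R$, in which case it is $\zeta_\F(s-i\mu)$ and $Q\asymp(1+|\mu|)^n$. It grows polynomially in vertical strips. By the functional equation and Stirling's formula,
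$$ L(-\epsilon+it,\chi)\ll\big(Q(1+|t|)^n\big)^{1/2+\epsilon},\qquad t\in\R. $$

\subsection{Periodization of a Hecke Character}

\begin{definition}
For a weight $w$ and $x\in R$ with archimedean component $x_\infty$, put
$$ f_w(x)=\omega(x)\,w(x_\infty/B),\qquad \Theta_w(x)=\sum_{b\in\vo}f_w(x+b). $$
\end{definition}

The function $\Theta_w$ lives on $R/\vo$ and is smooth in $x_\infty$. The sum has $O(B^n)$ non-zero terms, so $\Theta_w\ll Q^{1/4}$. The scale on which $\Theta_w$ varies is given by the set
$$ U=\{(0,u)\in R:\ |u_v|<B/(2T_v)\text{ for all }v\mid\infty\},\qquad \Vol(U)\asymp B^n/Q=Q^{-3/4}. $$

\begin{lemma}\label{Sobolev}
Let $w$ lie in a bounded family. There are $O(1)$ weights $w_j$, lying in a bounded family independent of $\chi$, such that for all $x\in R$,
$$ \Theta_w(x)\ll\frac1{\Vol(U)}\sum_j\int_U|\Theta_{w_j}(x+u)|\,du. $$
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative on $\F_v$ in a coordinate direction $e\in\{1,i\}\cap\F_v$. We have $\partial\omega_v(x)=i\Re(\tau_ve/x)\omega_v(x)$. Hence $(B/T_v)\,\partial\Theta_w=\Theta_{w^*}$, where $w^*$ is obtained by replacing $w_v(y)$ with
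$$ T_v^{-1}\big(\partial w_v(y)+i\Re(\tau_ve/y)\,w_v(y)\big). $$
Since $|\tau_v|\le T_v$, this operation preserves boundedness uniformly in $\chi$. Now any smooth $g$ on $\F_\infty\simeq\R^n$ satisfies
$$ g(0)\ll\sum_{|j|\le n}\int_{\max_v|u_v|<1/2}|\partial^jg(u)|\,du, $$
as one sees by multiplying by a fixed cutoff and applying the fundamental theorem of calculus in each variable. Take $g(u)=\Theta_w\big(x+(0,(Bu_v/T_v)_v)\big)$.
\end{proof}

\section{Local Estimations}

\subsection{A Common Change of Variables}

Let $v\mid\vq\infty$. If $v=\vp$, let $f_v$ be $\omega_\vp$ on $\vo_\vp^\times$ and $0$ elsewhere. If $v\mid\infty$, let $f_v=\omega_vw_v$ for a weight $w$. For $h=(h_1,h_2,h_3)\in(\F_v^\times)^3$ we study
$$ I_v(h)=\int_{\F_v}\overline{f_v(x)f_v(x+h_1)}\,f_v(x+h_2)f_v(x+h_3)\,dx. $$
Put $\gamma=h_2h_3$ and $y=1/(x+h_1)$. Then $x/(x+h_1)=1-h_1y$, and
$$ \frac{(x+h_2)(x+h_3)}{x(x+h_1)}=\phi(y):=1+(h_2+h_3-h_1)y+\frac{\gamma y^2}{1-h_1y}. $$
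A direct computation gives
\begin{equation}\label{Taylor}
\phi(y+z)=\phi(y)+\phi'(y)z+\frac{\gamma z^2}{(1-h_1y)^2(1-h_1y-h_1z)},\qquad \phi''(y)=\frac{2\gamma}{(1-h_1y)^3}.
\end{equation}

\begin{lemma}\label{Sublevel}
For $K,\delta>0$ we have
$$ \Vol\{y:\ 0<|1-h_1y|_v\le K,\ |\phi'(y)|_v\le\delta\}\le\frac{2K^3}{|2\gamma|_v}\Vol\{z:\ |z|_v\le\delta\}. $$
\end{lemma}

\begin{proof}
The map $\phi'$ is a non-constant rational function of degree at most $2$, so it is at most two-to-one. On the set in question its Jacobian $|\phi''|_v$ is at least $|2\gamma|_vK^{-3}$. The formula for change of variables on $\F_v$ gives the claim.
\end{proof}

\subsection{Non Archimedean Places}

\begin{lemma}\label{NA}
If $\vp\mid\vq$ and $h_1,h_2,h_3\in\vo_\vp-\{0\}$, then
$$ |I_\vp(h)|\le3\,C_\vp^{-1/2}\,|4h_1h_2h_3|_\vp^{-1}. $$
\end{lemma}

\begin{proof}
Write $q=\Nr(\vp)$ and $C_\vp=q^c$. Suppose first that $c=1$. If $h_1h_2h_3\in\vp$, the trivial bound $1$ suffices. Otherwise let $k$ be the order of $\omega_\vp$. Modulo $\vp$, the polynomial $(x(x+h_1))^{k-1}(x+h_2)(x+h_3)$ vanishes to order exactly $k-1$ at $0$. It is therefore not a $k$-th power, and (A) gives $|I_\vp(h)|\le3q^{-1/2}$.

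Now let $c\ge2$ and $m=\lfloor c/2\rfloor$. Inversion preserves the measure on $\vo_\vp^\times$, so
$$ I_\vp(h)=\int_D\omega_\vp(\phi(y))\,dy,\qquad D=\{y:\ y,\ 1-h_1y,\ \phi(y)\in\vo_\vp^\times\}. $$
The set $D$ is a union of cosets of $\vp$. On it $\phi'$ is integral, and $\phi'(y+z)\equiv\phi'(y)\pmod z$ for $z\in\vp$.

Let $1\le k<c$ satisfy $\gamma\vp^{2k}\subset\vp^c$. By \eqref{Taylor}, the mean of $\omega_\vp\circ\phi$ on a coset $y+\vp^k\subset D$ is $\omega_\vp(\phi(y))$ times the mean of $\omega_\vp$ on the group $1+\phi'(y)\vp^k$. This vanishes unless $\phi'(y)\in\vp^{c-k}$. So only the cosets contained in $D_k=\{y\in D:\phi'(y)\in\vp^{c-k}\}$ contribute, and Lemma \ref{Sublevel} gives
\begin{equation}\label{Dk}
|I_\vp(h)|\le\Vol(D_k)\le2q^{k-c}|2\gamma|_\vp^{-1}.
\end{equation}
If $c$ is even or $\gamma\in\vp$, we may take $k=m$, and we are done. Otherwise $c=2m+1$ and we take $k=m+1$. If $\vp\mid2$, then \eqref{Dk} still suffices, because $q^{1/2}\le|2|_\vp^{-1}$.

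It remains to gain a factor $q^{-1/2}$ in \eqref{Dk} when $c=2m+1$ and $2\gamma$ is a unit. The set $D_{m+1}$ is a union of cosets $y+\vp^m$. Fix one, and put $a=\gamma(1-h_1y)^{-3}\in\vo_\vp^\times$ and $z_0=\phi'(y)/(2a)\in\vp^m$. Since $3m\ge c$, \eqref{Taylor} gives
$$ \phi(y+z)\equiv\phi_0+a(z+z_0)^2\pmod{\vp^c},\qquad z\in\vp^m, $$
with the unit $\phi_0=\phi(y)-az_0^2$. For a uniformizer $\varpi$, the map $\psi(t)=\omega_\vp(1+a\phi_0^{-1}\varpi^{2m}t)$ is a non-trivial additive character of $\vo_\vp/\vp$. The mean of $\omega_\vp\circ\phi$ on our coset is $\omega_\vp(\phi_0)\,q^{-1}\sum_{t\bmod\vp}\psi(t^2)$. As $q$ is odd, this normalized Gauss sum has modulus $q^{-1/2}$.
\end{proof}

\subsection{Archimedean Places}

\begin{lemma}\label{Arch}
If $v\mid\infty$ and $h\in(\F_v^\times)^3$, then
$$ I_v(h)\ll C_v^{-1/2+\epsilon}\,|h_1h_2h_3|_v^{-1}. $$
\end{lemma}

\begin{proof}
The integral vanishes unless all $h_i\ll1$, which we assume. The trivial bound $I_v(h)\ll1$ settles the case $|\tau_v|\le1$, so let $|\tau_v|>1$. We have
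$$ I_v(h)=\int_{\F_v}\omega_v(\phi(y))\,g(y)\,dy, $$
where $g$ is the product of $|y|_v^{-2}$ and the four factors coming from $w_v$. On the support of $g$ we have $|y|,\,|1-h_1y|,\,|\phi(y)|\asymp1$, and each derivative of $g$ and of $\phi$ is $O(1)$.

Put $\delta=|\tau_v|^{-1/2+\epsilon}\le1$. Fix a smooth $\rho$ on $\F_v$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Write $g=g\,\rho(\phi'/\delta)+g_0$. By Lemma \ref{Sublevel}, the first summand contributes $O(C_v^{-1/2+\epsilon}|\gamma|_v^{-1})$, which is acceptable since $h_1\ll1$.

On the support of $g_0$ we have $|\phi'|\ge\delta$. Regard $Y=\phi/(\tau_v\phi')$ there as a vector field on the real vector space $\F_v$. The derivative of $\omega_v\circ\phi$ along $Y$ is $i\Re(\tau_vY\phi'/\phi)\,\omega_v\circ\phi=i\,\omega_v\circ\phi$. Integration by parts therefore gives
$$ \int\omega_v(\phi)\,g_k=\int\omega_v(\phi)\,g_{k+1},\qquad g_{k+1}:=i\operatorname{div}(g_kY),\quad k\ge0. $$
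The derivatives of order $j\ge0$ of $g_0$ are $O_j(\delta^{-j})$, and those of $Y$ are $O_j(|\tau_v|^{-1}\delta^{-1-j})$. By induction, those of $g_k$ are $O_{j,k}((|\tau_v|\delta^2)^{-k}\delta^{-j})$. Since $|\tau_v|\delta^2=|\tau_v|^{2\epsilon}$, the choice $k=\lceil1/(2\epsilon)\rceil$ shows that $g_0$ contributes $O(|\tau_v|^{-1})=O(C_v^{-1/2})$.
\end{proof}

\section{Proof of Main Result}

\subsection{Reduction to Sums of Medium Length}

Fix a non-zero weight $W\ge0$, depending only on $\F$, and a Haar measure on $\F_\infty^{(1)}$. Define $V\in\mathrm{C}_c^\infty(\R_{>0})$ by
$$ V(|\Nr(x)|)=\int_{\F_\infty^{(1)}}W(ux)\,du,\qquad x\in\F_\infty^\times. $$
Its Mellin transform $\widetilde V(s)=\int_0^\infty V(y)y^s\,d^\times y$, where $d^\times y=dy/y$, is entire and decays rapidly in vertical strips. Also $\widetilde V(1/2)>0$. Put
$$ S(y)=\sum_{0\ne\va\subset\vo}\chi(\va)\,V(\Nr(\va)/y), $$
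and let $S_\cC(y)$ be the part of this sum with $\va$ in the ideal class $\cC$. These sums vanish for small $y$, and are $O(y)$ by counting ideals.

\begin{lemma}\label{Medium}
Theorem \ref{Main} follows if, for every class $\cC$ and all $Q^{3/8}\le N\le Q^{5/8}$,
\begin{equation}\label{Goal}
\int_N^{2N}|S_\cC(y)|\,d^\times y\ll N^{1/2}Q^{3/16+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
In $S(y)=\int_{(2)}\widetilde V(s)L(s,\chi)y^s\frac{ds}{2\pi i}$, move the contour to $\Re s=-\epsilon$. By (C),
$$ S(y)=ry^{1+i\mu}+O(Q^{1/2+\epsilon}),\qquad y\ge1. $$
Here $r=\mu=0$ if there is no pole, and otherwise $r\ll|\widetilde V(1+i\mu)|\ll Q^{-1}$. Put $X=Q^{5/8}$. The identity
$$ \widetilde V(s)L(s,\chi)=\int_0^XS(y)y^{-s}\,d^\times y+\int_X^\infty\big(S(y)-ry^{1+i\mu}\big)y^{-s}\,d^\times y+\frac{rX^{1+i\mu-s}}{s-1-i\mu} $$
holds for $\Re s>1$, hence for $\Re s>0$ by continuation. Take $s=1/2$. The last two terms are $O(Q^{1/2+\epsilon}X^{-1/2})=O(Q^{3/16+\epsilon})$. In the first term, the range $y\le Q^{3/8}$ gives $O(Q^{3/16})$, because $S(y)\ll y$. The rest is covered by $O(\log Q)$ intervals to which \eqref{Goal} applies.
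\end{proof}

\subsection{Reduction to Sums over Torsion Points}

Fix $\cC$ and $N$. We may assume that $Q$ is large, since \eqref{Goal} is trivial otherwise. Put
$$ E=NQ^{-1/4}\in[Q^{1/8},Q^{3/8}],\qquad \cL=\{\vl\in\cC\text{ prime}:\ \vl\nmid\vq,\ E/2<\Nr(\vl)\le E\}. $$
As $\vq$ has $O(\log Q)$ prime factors, (B) gives $|\cL|\gg E/\log Q$. For $\vl\in\cL$ and a weight $w$, define
$$ P_\vl(w)=\sum_{\xi\in\vl^{-1}}f_w(\xi)=\sum_{\xi\in\vl^{-1}/\vo}\Theta_w(\xi). $$
By Dirichlet's unit theorem, $\vo^\times$ has a relatively compact fundamental domain $\Omega$ in $\F_\infty^{(1)}$. The weights $W_{\lambda,u}(x)=W(\lambda^{-1/n}ux)$, with $1\le\lambda\le4$ and $u\in\Omega$, form a bounded family depending only on $\F$.

\begin{lemma}\label{Unfold}
For every $\vl\in\cL$,
$$ \int_N^{2N}|S_\cC(y)|\,d^\times y\le\int_1^4\int_\Omega|P_\vl(W_{\lambda,u})|\,du\,d^\times\lambda. $$
\end{lemma}

\begin{proof}
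The integral ideals in $\cC$ are the $\xi\vl$, where $\xi\ne0$ runs over $\vl^{-1}$ modulo units. By \eqref{ChiOmega}, and because $\omega$ is trivial on units,
$$ S_\cC(\lambda B^n\Nr(\vl))=\chi(\vl)\sum_{\xi\in(\vl^{-1}-\{0\})/\vo^\times}\omega(\xi)\int_{\F_\infty^{(1)}}W\Big(\frac{u\xi}{\lambda^{1/n}B}\Big)du=\chi(\vl)\int_\Omega P_\vl(W_{\lambda,u})\,du. $$
Since $N/2<B^n\Nr(\vl)\le N$, the numbers $\lambda B^n\Nr(\vl)$ with $1\le\lambda\le4$ cover $[N,2N]$.
\end{proof}

\subsection{Bound for Sums over Torsion Points}

Let $\cX\subset\F$ be a set of representatives modulo $\vo$ of $\bigcup_{\vl\in\cL}\vl^{-1}$. Then $|\cX|\le E|\cL|\ll E^2$.

\begin{lemma}\label{Spacing}
The map $\cX\times U\to R/\vo$, $(\xi,u)\mapsto\xi+u$, is injective.
\end{lemma}

\begin{proof}
Suppose that $\xi+u=\xi'+u'+b$ with $\xi\in\vl^{-1}$, $\xi'\in\vl'^{-1}$ and $b\in\vo$. The element $\beta=\xi-\xi'-b$ of $\F$ has image $u'-u$ in $R$. The finite component shows that $\beta\in\vq(\vl\vl')^{-1}$. The archimedean components show that $|\beta_v|<B/T_v$ for all $v\mid\infty$, whence
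$$ |\Nr(\beta)|<\Nr(\vq)\,Q^{-3/4}\le\Nr(\vq)\,E^{-2}\le\Nr\big(\vq(\vl\vl')^{-1}\big). $$
This forces $\beta=0$. Hence $\xi=\xi'$ and $u=u'$.
\end{proof}

\begin{proposition}\label{Torsion}
For any weight $w$ we have $\sum_{\vl\in\cL}|P_\vl(w)|\ll E^{3/2}Q^{5/16+\epsilon}$.
\end{proposition}

\begin{proof}
Distinct primes satisfy $\vl^{-1}\cap\vl'^{-1}=\vo$, so
$$ \sum_{\vl\in\cL}|P_\vl(w)|\le|\cL|\,|\Theta_w(0)|+\sum_{\xi\in\cX}|\Theta_w(\xi)|. $$
The first term is $O(EQ^{1/4})$. For the second, Lemmas \ref{Sobolev} and \ref{Spacing} and H\"older's inequality give
$$ \sum_{\xi\in\cX}|\Theta_w(\xi)|\ll\frac1{\Vol(U)}\sum_j\int_{\cX+U}|\Theta_{w_j}|\le\frac{|\cX|^{3/4}}{\Vol(U)^{1/4}}\sum_j\|\Theta_{w_j}\|_{\mathrm{L}^4(R/\vo)}. $$
The norms are $O(Q^{1/8+\epsilon})$ by Theorem \ref{L4} below. So the right side is $O(E^{3/2}Q^{3/16}Q^{1/8+\epsilon})$.
\end{proof}

We now average Lemma \ref{Unfold} over $\vl\in\cL$ and apply Proposition \ref{Torsion} for each $\lambda$ and $u$. The result is
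$$ \int_N^{2N}|S_\cC(y)|\,d^\times y\ll E^{1/2}Q^{5/16+\epsilon}=N^{1/2}Q^{3/16+\epsilon}. $$
This is \eqref{Goal}. To finish the proof of Theorem \ref{Main}, it remains to estimate the $\mathrm{L}^4$-norms.

\section{Global Estimation for $\mathrm{L}^4$-Norms}

\begin{lemma}\label{Shifts}
Let $H$ be the set of non-zero $h\in\vo$ with $|h_v|\le KB$ for all $v\mid\infty$, where $K\ge1$ is fixed. Then
$$ \sum_{h\in H}\ \prod_{v\mid\vq\infty}|h|_v^{-1}\ll_KQ^\epsilon. $$
\end{lemma}

\begin{proof}
Since $|\Nr(h)|\ge1$, each $h\in H$ satisfies $(KB)^{1-n}\le|h_v|\le KB$ for $v\mid\infty$. If two elements of $H$ generate the same ideal, their ratio is thus a unit whose logarithmic embedding is $O(\log Q)$. By the unit theorem, an ideal has $O(Q^\epsilon)$ generators in $H$.

Write $h\vo=\va\vb$, where all prime factors of $\va$ divide $\vq$ and $\vb$ is prime to $\vq$. By the product formula, the summand is $\Nr(\vb)^{-1}$. As $\Nr(\va\vb)\ll Q$, the sum is
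$$ \ll Q^{2\epsilon}\sum_{\va,\vb}\Nr(\va)^{-\epsilon}\Nr(\vb)^{-1-\epsilon}\le Q^{2\epsilon}\zeta_\F(1+\epsilon)\prod_{\vp\mid\vq}(1-2^{-\epsilon})^{-1}\ll Q^{3\epsilon}. $$
\end{proof}

\begin{theorem}\label{L4}
For any weight $w$,
$$ \int_{R/\vo}|\Theta_w(x)|^4\,dx\ll Q^{1/2+\epsilon}. $$
\end{theorem}

\begin{proof}
Expanding and unfolding, we write the integral as $\sum_bJ(b)$, where $b=(b_0,b_1,b_2,b_3)$ runs over $\vo^4$ modulo simultaneous translation by $\vo$, and
$$ J(b)=\int_R\overline{f_w(x+b_0)f_w(x+b_1)}\,f_w(x+b_2)f_w(x+b_3)\,dx. $$
Trivially $J(b)\ll B^n$. Moreover $J(b)=0$ unless all $b_i-b_j$ lie in $H\cup\{0\}$, for some $K$ depending on the support of $w$.

If every entry of $b$ is repeated, then $b$ has at most two distinct entries. There are $O(B^n)$ such classes with $J(b)\ne0$, and they contribute $O(B^{2n})=O(Q^{1/2})$.

Otherwise some entry differs from the other three. The value $|J(b)|$ is unchanged if we swap $b_0$ with $b_1$, or $(b_0,b_1)$ with $(b_2,b_3)$. At the cost of a factor $4$, we may therefore assume that this entry is $b_0$, and that $b=(0,h)$ with $h\in H^3$. The Chinese remainder theorem and a rescaling by $B$ factor the integral. By Lemmas \ref{NA} and \ref{Arch},
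$$ J(0,h)=B^n\prod_{\vp\mid\vq}I_\vp(h)\prod_{v\mid\infty}I_v(h/B)\ll B^{4n}Q^{-1/2+\epsilon}\prod_{v\mid\vq\infty}|h_1h_2h_3|_v^{-1}, $$
where we used $\prod_{\vp\mid\vq}3|4|_\vp^{-1}\ll Q^\epsilon$. Since $B^{4n}=Q$, three applications of Lemma \ref{Shifts} bound the sum over $h$ by $O(Q^{1/2+\epsilon})$.
\end{proof}

\section{Appendix: The Construction in a Special Case}

This illustration is not needed for the proof. Let $\F=\Q$ and $\chi(m\Z)=\psi(m)m^{-it}$ for $m>0$, where $\psi$ is a primitive Dirichlet character modulo $q$. Then $T=2+|t|$, $Q=qT$ and $B=Q^{1/4}$. The map $x\mapsto(0,x)$ identifies the circle $\R/q\Z$ with $R/\Z$. For $w$ supported in $\R_{>0}$ we get
$$ \Theta_w(x)=\sum_{b\in\Z}\psi(b)\,(x+b)^{-it}\,w\Big(\frac{x+b}{B}\Big). $$
The points of $\ell^{-1}\Z/\Z$ become the fractions $qa/\ell$. For $\ell\le E$, distinct fractions are at least $q/E^2$ apart, while $\Theta_w$ varies on the scale $B/T$. Lemma \ref{Spacing} amounts to the inequality $q/E^2\ge B/T$, which is exactly the condition $E\le Q^{3/8}$.

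\end{document}
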